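# The Laguerre formula characterizes Hagedorn wavepackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasser and Troppmann proved that the Wigner transform of two Hagedorn wavepackets is a Gaussian times a product of Laguerre factors. We strengthen their theorem to an equivalence, in every dimension and for all pairs of indices. Qualitative features of the phase and zero set of the Wigner transform force two arbitrary $L^2$ functions to be Hagedorn wavepackets with a complex centre. In particular, we answer the question of Abreu, Chabaud, Dias and Prata whether nodal rigidity holds for multimode Wigner functions, and we extend the Hudson–Lieb theorem from the ground state to all pairs of Hagedorn wavepackets.

## 1. Introduction

### 1.1 The formula

For $f,g\in L^2(\mathbb R^d)$ let
$$W(f,g)(x,\xi)=(2\pi\varepsilon)^{-d}\int \overline{f(x+y/2)}\,g(x-y/2)\,e^{iy\cdot\xi/\varepsilon}dy,\qquad Wf=W(f,f).$$
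This function is continuous, is bounded by $(\pi\varepsilon)^{-d}\|f\|\|g\|$, and determines $\bar f\otimes g$.

A *frame* is a pair $Q,P\in\mathbb C^{d\times d}$ with $Q^TP=P^TQ$ and $Q^*P-P^*Q=2i\,\mathrm{Id}$. Fix a frame and a centre $(q,p)\in\mathbb R^{2d}$. Let $\varphi_k=(k!)^{-1/2}(A^\dagger)^k\varphi_0$, $k\in\mathbb N_0^d$, be the associated Hagedorn wavepackets, as in [LT]. Put
$$z=-i\big(P^T(x-q)-Q^T(\xi-p)\big),\qquad u=\sqrt{2/\varepsilon}\;\bar z,\qquad v=\bar u,\qquad t_j=u_jv_j .$$
Frames correspond bijectively to linear symplectic coordinates $(\operatorname{Re}z,\operatorname{Im}z)$ centred at $(q,p)$, and $z_j$ corresponds to the $j$th columns of $Q$ and $P$.

Let $\ell_r^{(s)}=(-1)^rr!\,L_r^{(s)}$ be the monic Laguerre polynomials. For scalar $u,v$ set $H_{a,b}=e^{-\partial_u\partial_v}u^av^b$, so that
$$H_{r+s,r}=u^s\ell_r^{(s)}(uv),\qquad H_{r,r+s}=v^s\ell_r^{(s)}(uv).$$
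The main theorem of [LT] is
$$W(\varphi_k,\varphi_l)=W_{kl}(u):=\frac{e^{-|u|^2/2}}{(\pi\varepsilon)^d\sqrt{k!\,l!}}\prod_{j=1}^dH_{l_j,k_j}(u_j,v_j).\tag{1}$$
(We use the form that agrees with [LT, Corollary 1]. In the statement of Theorem 1 there, $z$ and $-\bar z$ are interchanged in the monomial factors.)

### 1.2 Previous results

Dietert, Keller and Troppmann [DKT] extended the computation (1) to generalized Hagedorn wavepackets. In the converse direction, the best results known to me are the following.

* **Ground state.** For nonzero $f,g$, one has $W(f,g)\ge0$ if and only if $f$ is a Gaussian and $g$ is a positive multiple of $f$. This is due to Hudson, Soto–Claverie and Lieb; see [GJM, Theorem 5.1].
* **Invariant functions.** If the function $Wf$ itself depends only on $|z_1|,\dots,|z_d|$, then $f$ is a multiple of some $\varphi_k$ ([F, Corollary 4.77] and symplectic covariance).
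* **One dimension, $k=l$.** Abreu, Chabaud, Dias and Prata [ACDP, Theorems 1 and 2] proved for $d=1$ that $Wf$ has a bounded zero set only if $f$ is a polynomial times a Gaussian. They also proved that, for $k\ge1$, the zero set of $W\varphi_k$ determines $\varphi_k$ up to a constant and a "pseudo-displacement". That proof uses the arithmetic of the Laguerre polynomials, through the Sylvester–Schur theorem. They ask whether analogous rigidity holds for multimode Wigner distributions.

### 1.3 New results

For $w\in\mathbb C^d$ put
$$e_w=\sum_k\frac{w^k}{\sqrt{k!}}\varphi_k,\qquad \varphi_k^w=\varphi_k^w[Q,P]=\frac1{\sqrt{k!}}(A^\dagger+\bar w)^ke_w .$$
Up to normalization, these are the Hagedorn wavepackets whose centre has been shifted by a purely imaginary vector, and $\varphi_k^0=\varphi_k$. For $d=1$ they are the pseudo-displaced states of [ACDP].

Call a set or function *invariant* if it is preserved by all rotations $z_j\mapsto e^{i\theta_j}z_j$. Let
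$$\Omega_R=\{z:|z_j|>R\text{ for all }j\}.$$
For $m\in\mathbb Z^d$ with positive part $\alpha$ and negative part $\beta$, so that $m=\alpha-\beta$, write $z^{[m]}=z^\alpha\bar z^\beta$.

**Theorem 1.** *Let $f,g\in L^2(\mathbb R^d)\setminus\{0\}$ and $m\in\mathbb Z^d$. The following are equivalent.*

**(i)** *The function $z^{[m]}W(f,g)$ is real, and the zero set of $W(f,g)$ is invariant and disjoint from some $\Omega_R$.*

**(ii)** *There are nonzero real polynomials $D_1,\dots,D_d$ with $z^{[m]}W(f,g)\prod_jD_j(t_j)\ge0$.*

**(iii)** *One has $f=c_1\varphi_k^w[Q',P']$ and $g=c_2\varphi_l^w[Q',P']$, where $l-k=m$, $w\in\mathbb C^d$, $\bar c_1c_2\in\mathbb R$, and the frame $(Q',P')$ has the same $j$th columns as $(Q,P)$ whenever $k_j+l_j>0$.*

*In that case, with $u'$ the coordinates of the frame $(Q',P')$,*
$$W(f,g)=\bar c_1c_2\,e^{2\operatorname{Re}(w\cdot u')-|w|^2}\,W_{kl}(u').\tag{2}$$

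Formula (1) is the case $w=0$ of (2). The substance of the theorem is that (i) and (ii) each imply (iii). They prescribe no radii and no Laguerre polynomials, and they assume no smoothness or decay.

**Corollary.** *Let $f,g\in L^2(\mathbb R^d)\setminus\{0\}$ and $k,l\in\mathbb N_0^d$.*

**(a)** *$Wf$ and $W\varphi_k$ have the same zero set if and only if $f=c\,\varphi_k^w[Q',P']$, where $(Q',P')$ has the same $j$th columns as $(Q,P)$ whenever $k_j>0$.*

**(b)** *$W(f,g)\overline{W(\varphi_k,\varphi_l)}\ge0$ if and only if (iii) holds with these $k,l$ and with $\bar c_1c_2>0$.*

Part (a) answers the question of [ACDP]. The case $k=l=0$ of (b) is the Hudson–Lieb theorem. Theorem 1 goes beyond [ACDP] even for $d=1$ and $f=g$: if the zero set of $Wf$ is any finite union of concentric circles, then their radii are forced to be the Laguerre radii.

Two steps of the proof are of independent interest.

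**Theorem 2.** *If $f\in L^2(\mathbb R^d)$ and $Wf$ does not change sign on some $\Omega_R$, then $f$ is a polynomial times a Gaussian.*

For $d\ge2$ the complement of $\Omega_R$ has infinite volume, and nothing is assumed there.

**Theorem 3.** *Let $f,g\in L^2(\mathbb R^d)\setminus\{0\}$, suppose that $z^{[m]}W(f,g)$ is real, and let $I=\{j:m_j\ne0\}$. Then*
$$W(f,g)=c\,e^{2\operatorname{Re}(w\cdot u_I)}\,W_{kl}(u_I)\,Wh(z_{I^c})$$
*for some $c\in\mathbb R$, $w\in\mathbb C^I$, $h\in L^2(\mathbb R^{d-|I|})$ and $k,l\in\mathbb N_0^I$ with $l-k=m_I$.*

Thus, when all $m_j\neq0$, the angular factor in (1) alone forces the whole formula (2).

## 2. Preliminaries

We use the following classical facts.

* **(A)** A holomorphic function on a polydisc that is rational in each variable separately is rational [BM, Chapter IX].
* **(B)** If an irreducible real polynomial $\phi$ changes sign on $\mathbb R^n$, then it divides every polynomial that vanishes on its real zero set [BCR, Theorem 4.5.1].
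* **(C)** A nonzero bounded holomorphic function on a half-plane satisfies the Blaschke condition, and the logarithm of its boundary modulus is Poisson integrable. Quotients of bounded holomorphic functions form an algebra containing $H^2$. Such a quotient vanishes identically if its boundary values vanish on a set of positive measure [D, Chapters 2 and 11].

Summing (1) gives
$$W(e_a,e_b)=(\pi\varepsilon)^{-d}e^{-|u|^2/2}\,e^{b\cdot u+\bar a\cdot v-\bar a\cdot b}.\tag{3}$$
We have $\sum_kb^k\varphi_k^w/\sqrt{k!}=e^{b\cdot\bar w}e_{b+w}$, and (3) yields
$$W\big(e^{a\cdot\bar w}e_{a+w},\,e^{b\cdot\bar w}e_{b+w}\big)=e^{2\operatorname{Re}(w\cdot u)-|w|^2}\,W(e_a,e_b).$$
Comparing coefficients shows, for every frame, that (iii) implies (2). Conversely, (2) determines $\bar f\otimes g$.

All our assertions can therefore be read as assertions about Wigner transforms. By scaling and affine symplectic covariance [F, Chapter 4], we assume from now on that
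$$\varepsilon=1,\qquad z=x+i\xi,$$
so that the $\varphi_k$ are the Hermite functions. The letters $p,q$ are now free.

The Bargmann transform
$$F(a)=\pi^{-d/4}\int f(x)\,e^{-a\cdot a/2+\sqrt2\,a\cdot x-|x|^2/2}dx$$
maps $\varphi_k$ to $a^k/\sqrt{k!}$ and $\varphi_k^w$ to $(a+\bar w)^ke^{w\cdot a}/\sqrt{k!}$. Its range is the Fock space of entire functions that are square integrable against $e^{-|a|^2}$. Write $G$ for the transform of $g$, and $F^*(b)=\overline{F(\bar b)}$. Moyal's identity and (3) give
$$G(a)F^*(b)\,e^{a\cdot b}=2^d\int W(f,g)\,e^{-|z|^2}e^{a\cdot v+b\cdot u}\,dx\,d\xi .\tag{4}$$

For a polynomial $F$ define
$$K_F(u,v)=e^{-\partial_u\cdot\partial_v}\big[F(u)F^*(v)\big].$$
By (1), $Wf=\pi^{-d}e^{-|u|^2/2}K_F(u,\bar u)$. If $\mathbb E$ denotes integration against $\pi^{-d}e^{-|u|^2}$ over $u\in\mathbb C^d$, then (4) reads
$$\mathbb E\big[K_F\,e^{a\cdot v+b\cdot u}\big]=F(a)F^*(b)\,e^{a\cdot b}.\tag{5}$$
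The map $F\mapsto K_F$ commutes with translations and unitary changes of the variable $u$.

Every polynomial times a Gaussian is a finite combination of Hagedorn wavepackets for some frame and centre. By (1), its Wigner function has the form
$$Wf=\pi^{-d}e^{-|u'-u_0|^2/2}\,K_F(u',\overline{u'}),\tag{6}$$
where $u'$ are the coordinates of some frame, $u_0\in\mathbb C^d$, and $F$ is a polynomial.

**Lemma 4.** *Let $F\neq0$ lie in the Fock space. Suppose that its zero set lies in an algebraic hypersurface; this holds in particular if all $\partial_jF/F$ are rational. Then*
$$F(a)=p(a)\,e^{a\cdot Ma/2+w\cdot a},$$
*with $p$ a polynomial, $M=M^T$ and $\|M\|<1$. Hence $f$ is a polynomial times a Gaussian.*

*Proof.* If the $\partial_jF/F$ are rational, the zeros of $F$ lie in their polar sets. Irreducible algebraic hypersurfaces are analytically irreducible, so $F$ has the divisor of a polynomial $p$. Thus $F=pe^q$ with $q$ entire.

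We have $|F|\le Ce^{|a|^2/2}$. Division by a polynomial preserves a bound of the form $Ce^{C|a|^2}$ when the quotient is entire, so $\operatorname{Re}q\le C(1+|a|^2)$. By the Borel–Carathéodory inequality, $q$ is a polynomial of degree at most two. Integrability of $|F|^2e^{-|a|^2}$ forces $\operatorname{Re}(a\cdot Ma)-|a|^2$ to be negative definite, that is, $\|M\|<1$.

Finally, $e^q$ is the transform of a Gaussian, and multiplication by $a_j$ corresponds to $A_j^\dagger$. ∎

## 3. Proof of Theorem 2

Let $f\neq0$ and $\sigma Wf\ge0$ on $\Omega_R$, where $\sigma=\pm1$ and $R>0$. We use induction on $d$.

### The case $d=1$

Call a unit complex number $\omega$ *bad* if $Wf$ vanishes on the half-plane $\operatorname{Re}(\omega z)>R$. We begin as in [ACDP]. By (4),
$$|F(a)|^2e^{|a|^2}=2\int Wf\;e^{-|z|^2}e^{2\sqrt2\operatorname{Re}(az)}\,dx\,d\xi .$$
The disc $|z|\le R$ contributes $O(e^{2\sqrt2R|a|})$. If $\omega$ is not bad, there are $c,\eta>0$ such that the exterior contributes at least $c\,e^{2\sqrt2(R+\eta)|a|}$ in modulus whenever $a/|a|$ is near $\omega$. So the directions of large zeros of $F$ can accumulate only at bad points. By Lemma 4, it suffices to show that there is no bad point.

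Suppose there is one. After a rotation of phase space, $\omega=1$ is bad. Then $Wf=0$ for $x>R$, and Fourier inversion gives $f=0$ a.e. on $(R,\infty)$.

No nonreal $\omega$ is bad. Otherwise the Fourier transform of $e^{icx^2}f$ would vanish on a half-line for a suitable real $c$. By (C), this is impossible for a nonzero function supported on a half-line. Hence all but finitely many of the nonzero zeros $a_n$ of $F$ satisfy $|\operatorname{Im}a_n|\le|\operatorname{Re}a_n|$.

Put
$$\Phi(a)=e^{a^2/2}F(a)=\pi^{-1/4}\int f(x)e^{-x^2/2+\sqrt2ax}dx .$$
The function $e^{-\sqrt2Ra}\Phi(a)$ is bounded for $\operatorname{Re}a\ge0$. The Blaschke condition therefore gives $\sum|a_n|^{-1}<\infty$ over the zeros on the right. The same holds on the left: either $-1$ is bad, or there are only finitely many zeros there. Hadamard's theorem now gives
$$\Phi(a)=a^re^{c_2a^2+c_1a+c_0}\prod_n(1-a/a_n).$$
For real $y$ it follows that
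$$|\Phi(iy)\Phi(-iy)|=C\,y^{2r}e^{-2y^2\operatorname{Re}c_2}\prod_n|1+y^2/a_n^2| .$$
For large $|y|$, every factor of the product is at least $1$, and the product is at most $e^{O(|y|)}$. The left side tends to $0$ by the Riemann–Lebesgue lemma, so $\operatorname{Re}c_2>0$. But then $\int\log|\Phi(iy)|\,(1+y^2)^{-1}dy=-\infty$, contrary to (C).

### The inductive step

Let $d\ge2$. Let $V_N$ be the set of entire functions $E$ on $\mathbb C^{d-1}$ such that, for each $j$, the finite family
$$\big(a^\gamma E,\ a^\gamma\partial_jE\big)_{|\gamma|\le N}$$
is linearly dependent. For $E\ne0$ this says that each $\partial_jE/E$ is a quotient of polynomials of degree at most $N$. The set $V_N$ is defined by the vanishing of certain minors, each a polynomial in finitely many Taylor coefficients of $E$. The Bargmann transform of a polynomial times a Gaussian lies in some $V_N$.

Fix a real $b>3R$. For $\operatorname{Im}\tau>0$ define
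$$\Psi(\tau)=\int_{\mathbb R}f(\cdot,y)\,e^{i\tau y^2/2+iby}\,dy\ \in L^2(\mathbb R^{d-1}).$$

*Step 1: boundary values.* The integral over $|y|\le1$ is bounded and continuous on $\operatorname{Im}\tau\ge0$. The substitution $r=y^2/2$ turns the rest into $\int_{1/2}^\infty e^{i\tau r}\psi(r)\,dr$ with $\int\|\psi(r)\|^2dr\le2\|f\|^2$. By Plancherel's theorem, this is the Poisson integral of a Hilbert-space-valued $L^2$ function. So $\Psi(s)=\lim_{\delta\downarrow0}\Psi(s+i\delta)$ exists in norm for almost every real $s$. Also, every Hermite coefficient of $\Psi(\tau)$ belongs to $H^\infty+H^2$.

*Step 2: the boundary values satisfy the hypothesis.* The function $\gamma(y)=e^{-\delta y^2/2-isy^2/2-iby}$ has Wigner function
$$W\gamma(y,\eta)=(\pi\delta)^{-1/2}e^{-\delta y^2-(\eta+sy+b)^2/\delta}.$$
Moyal's identity in the last variable gives
$$W\Psi(s+i\delta)(z')=2\pi\int_{\mathbb R^2}Wf(z',\zeta)\,W\gamma(\zeta)\,d\zeta .$$
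This holds for finite sums of tensor products, and hence for all $f$ by continuity.

If $|s|\le1$, then $W\gamma\le(\pi\delta)^{-1/2}e^{-R^2/\delta}$ on the disc $|\zeta|\le R$. Since $Wf$ is bounded, the contribution of this disc tends to $0$ with $\delta$. For $z'\in\Omega_R\subset\mathbb C^{d-1}$, the rest of the integral, multiplied by $\sigma$, is nonnegative. Thus $\sigma W\Psi(s)\ge0$ on $\Omega_R$ for almost every $s\in[-1,1]$. By induction, these $\Psi(s)$ are polynomials times Gaussians, possibly zero.

*Step 3: continuation.* For some $N$, the Bargmann transform of $\Psi(s)$ lies in $V_N$ for a set of $s$ of positive measure. By Step 1 and (C), the minors defining $V_N$ then vanish at $\Psi(\tau)$ for every $\tau$.

The transform of $\Psi(i)$ is a nonzero multiple of $F(\cdot,ib/\sqrt2)$. Uncountably many $b>3R$ share the same $N$, and the minors of $F(\cdot,a_d)$ are entire in $a_d$. So $F(\cdot,a_d)\in V_N$ for every $a_d\in\mathbb C$. The same argument applies to each coordinate. After enlarging $N$, we obtain:

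> The restriction of $F$ to every hyperplane $a_i=\mathrm{const}$ lies in $V_N$.

*Step 4: the zero set is algebraic.* Work on a polydisc where $F$ has no zero. If $d\ge3$, then $\partial_jF/F$ is rational in each variable $a_k$, because we can choose $i\notin\{j,k\}$. By (A) it is rational, and Lemma 4 applies.

If $d=2$, consider
$$\Theta=\partial_2(\partial_1F/F)=\partial_1(\partial_2F/F).$$
For fixed $a_2$, this is a locally uniform limit of difference quotients that are rational in $a_1$ of degree at most $2N$. Hence it is rational in $a_1$. By symmetry and (A), $\Theta$ is rational.

Near a generic point of an irreducible component of $\{F=0\}$, write $F=\phi^\mu\cdot(\text{unit})$ with $d\phi\neq0$. Then $\Theta=-\mu\,\partial_1\phi\,\partial_2\phi/\phi^2$ up to a term with at most a simple pole. So either the component lies in the polar set of $\Theta$, or it is a line $a_1=\mathrm{const}$ or $a_2=\mathrm{const}$. There are finitely many such lines, since a nonzero restriction of $F$ to a line $a_i=\mathrm{const}$ has finitely many zeros. Lemma 4 applies again. ∎

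## 4. Proof of Theorem 3

The hypothesis says that $v^\alpha u^\beta W(f,g)=u^\alpha v^\beta W(g,f)$. In (4), multiplication by $v_j$ corresponds to $\partial_{a_j}$ and multiplication by $u_j$ to $\partial_{b_j}$. Since $\alpha$ and $\beta$ have disjoint supports, we obtain
$$\big[(b+\partial)^\alpha G(a)\big]\big[(a+\partial)^\beta F^*(b)\big]=\big[(b+\partial)^\beta F(a)\big]\big[(a+\partial)^\alpha G^*(b)\big].\tag{7}$$
Here each $\partial$ differentiates the function that follows it. If $I=\emptyset$, then (7) gives $G=cF$ with $c$ real, and we are done. Assume $I\neq\emptyset$.

*Step 1: rationality.* By (7),
$$X(a,b):=\frac{(b+\partial)^\alpha G(a)}{(b+\partial)^\beta F(a)}=\frac{(a+\partial)^\alpha G^*(b)}{(a+\partial)^\beta F^*(b)} .\tag{8}$$
Neither denominator vanishes identically. The first expression is rational in $b_I$ and independent of $b_{I^c}$. The second is rational in $a_I$ and independent of $a_{I^c}$. By (A), $X$ is a rational function of $(a_I,b_I)$.

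For generic $a,b$ and $\lambda\to\infty$,
$$X(a,\lambda b)=\lambda^{|\alpha|-|\beta|}\,b^m\,\frac{G(a)}{F(a)}\Big(1+\frac1\lambda\sum_{j\in I}\frac{\kappa_j(a)}{b_j}+O(\lambda^{-2})\Big),\tag{9}$$
where
$$\kappa_j=\alpha_j\frac{\partial_jG}G-\beta_j\frac{\partial_jF}F .$$
So $G/F$ and the $\kappa_j$ are rational functions of $a_I$ alone. Since $\kappa_j=m_j\,\partial_jF/F+\alpha_j\,\partial_j\log(G/F)$, the same holds for $\partial_jF/F$, $j\in I$. Consequently
$$F=F_1(a_I)E(a_{I^c}),\qquad G=G_1(a_I)E(a_{I^c}),$$
with entire factors. By Fubini's theorem they belong to the respective Fock spaces. Let $h$ be the function with Bargmann transform $E$. Cancelling $E$ and $E^*$ from (7), we may assume that $I=\{1,\dots,d\}$.

By Lemma 4, $F=p_1e^q$ with $q=a\cdot Ma/2+w\cdot a$ and $\|M\|<1$. The function $p_2=Ge^{-q}$ is rational and entire, hence a polynomial.

*Step 2: $M=0$.* Let $\hat p$ denote the top homogeneous part of a polynomial $p$. Cancel the exponentials in (7) and take top homogeneous parts:
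$$(b+Ma)^\alpha(a+\bar Mb)^\beta\,\hat p_2(a)\hat p_1^*(b)=(b+Ma)^\beta(a+\bar Mb)^\alpha\,\hat p_1(a)\hat p_2^*(b).$$
The $2d$ linear forms $(b+Ma)_j$ and $(a+\bar Mb)_j$ are linearly independent, because $\|M\|<1$. Since $\alpha_j\ne\beta_j$, unique factorization shows that $b_j+(Ma)_j$ divides a nonzero polynomial in $a$ alone or in $b$ alone. Hence $(Ma)_j\equiv0$ for every $j$, and $M=0$.

*Step 3: monomials.* Substituting $a\to a-\bar w$ and $b\to b-w$ shows that (7) also holds for the polynomials $p_1(a-\bar w)$ and $p_2(a-\bar w)$. In this step we call these $F$ and $G$.

For generic $b$, the second expression in (8) has an expansion
$$X(a,\lambda b)=\lambda^e\,\eta(b)\,a^m\Big(1+\frac1\lambda\Big(\eta_0(b)+\sum_j\frac{\eta_j(b)}{a_j}\Big)+O(\lambda^{-2})\Big),\qquad\eta(b)\ne0 .$$
Compare this with (9). The leading terms give $G=c\,a^mF$. Now use the next terms for $d$ generic values of $b$ whose vectors $(1/b_j)_j$ are linearly independent. They show that each $\kappa_j$ is a linear combination of $1,1/a_1,\dots,1/a_d$.

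So each $\partial_jF/F$ has poles only on the coordinate hyperplanes. Therefore $F$ is a multiple of a monomial $a^k$, and $G$ is a multiple of $a^l$ with $l=k+m$.

Undoing the reductions, we get $f=c_1\varphi_k^w\otimes h$ and $g=c_2\varphi_l^w\otimes h$. Formula (2) gives the stated form of $W(f,g)$, and the hypothesis makes the constant real. ∎

## 5. Polynomials times Gaussians with an invariant sign

Inequalities for polynomials in $(u,v)$ always refer to $v=\bar u$. We start with one variable. The use of the highest angular frequency below follows [ACDP]. Their arithmetic argument is not available, because we do not know the radii. We use a variance inequality instead.

**Lemma 5.** *Let $F\ne0$ be a polynomial of degree $n$ in one variable. Suppose that $K_F=D(uv)\,S(u,v)$, where $D$ is a real polynomial and $S\ge0$ is a polynomial. Then $F$ is a monomial and $\deg D=n$.*

*Proof.* Normalize $F=u^r+c_{r+1}u^{r+1}+\dots+c_nu^n$, with $c_r=1$, and put $s=n-r$ and $t=uv$. Let $D_0$ be the monic polynomial whose roots are simple and are the positive roots of $D$ of odd multiplicity.

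Then $K_F=D_0(t)S_0$, where $S_0$ does not change sign. Both $K_F$ and $D_0$ are positive for large $|u|$, so $S_0\ge0$. Hence $D_0K_F>0$ almost everywhere. By (5),
$$\mathbb E[K_F\,v^iu^j]=\partial_a^i\partial_b^j\big[F(a)F^*(b)e^{ab}\big]_{a=b=0},\tag{10}$$
which vanishes if $\min(i,j)<r$. Since $\mathbb E[D_0K_F]>0$, we get $\deg D_0\ge r$.

Say that $u^iv^j$ has frequency $i-j$. The part of $K_F$ of frequency $s$ is $c_nu^s\ell_r^{(s)}(t)$, so $D_0$ divides $\ell_r^{(s)}$. Therefore
$$D_0=\ell_r^{(s)}=t^r-rn\,t^{r-1}+\cdots,$$
and the part of $S_0$ of frequency $s$ is $c_nu^s$. If $s=0$, then $n=\deg D_0\le\deg D\le n$ and we are done. We assume $s\ge1$ and derive a contradiction.

*Case $r=0$.* Here $K_F>0$ almost everywhere. By (5) with $b=\bar a$, the polynomial $F$ has no zero. This contradicts $n\geq1$.

*Case $r=1$.* Here $D_0=t-n$. Apply $\partial_a\partial_b-n$ to (5) and put $b=\bar a$. This gives
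$$|F'(a)+\bar aF(a)|^2-s|F(a)|^2>0\qquad\text{for all }a .$$
So $F'+\bar aF$ has no zero in the plane. But its winding number on large circles is $n-1\ne0$.

*Case $r\ge2$.* From (10),
$$\begin{aligned}
\mathbb E[D_0K_F]&=r!^2,\\
\mathbb E[v\,D_0K_F]&=r!^2\,(r+1)c_{r+1},\\
\mathbb E[|v|^2D_0K_F]&=r!^2\big((r+1)^2(1+|c_{r+1}|^2)-rn\big).
\end{aligned}$$
The Cauchy–Schwarz inequality gives $rn\le(r+1)^2$. Thus $s\le2+1/r$, and so $s\le2\le r$.

Let $q(t)$ be the mean of $S_0$ over the circle $|u|^2=t$. It is a polynomial of degree at most $s$. The mean of a nonnegative function dominates each of its Fourier coefficients, so $q(t)\ge|c_n|t^{s/2}$. The lowest nonzero term $q_et^e$ of $q$ therefore has $e\le s/2<s$.

Put $i=s-1-e$, so that $0\le i<r$. By (10),
$$0=\mathbb E[K_Ft^i]=\int_0^\infty\ell_r^{(s)}(t)\,q(t)\,t^ie^{-t}dt=q_e\int_0^\infty\ell_r^{(s)}(t)\,t^{s-1}e^{-t}dt .$$
The last equality holds because $\ell_r^{(s)}$ is orthogonal to $t^s,\dots,t^{s+r-1}$ for the weight $e^{-t}$. We have now shown that it is also orthogonal to $t^{s-1}$. Hence $\int_0^\infty(\ell_r^{(s)})^2t^{s-1}e^{-t}dt=0$, which is absurd. ∎

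**Lemma 6.** *For all $d$ and $N$ there is $\rho>0$ with the following property. If $F\ne0$ is a polynomial on $\mathbb C^d$ of degree at most $N$ and $F(a)=0$, then $K_F<0$ somewhere in the ball $|u-a|<\rho$.*

*Proof.* Translate so that $a=0$. Then $\mathbb EK_F=0$ by (5), and $K_F\not\equiv0$. So $K_F$ is negative somewhere. Being negative somewhere in a given ball is an open condition on $F$. The claim follows by compactness of the unit sphere of $\{F:\deg F\le N,\ F(0)=0\}$. ∎

**Proposition 7.** *Let $f\neq0$ be a polynomial times a Gaussian. Suppose that either the zero set of $Wf$ is invariant, or $D_*(t_1,\dots,t_d)\,Wf\ge0$ for some nonzero real polynomial $D_*$. Then*
$$Wf=c\,e^{2\operatorname{Re}(w\cdot u')}\,W_{nn}(u'),$$
*where $c>0$, $w\in\mathbb C^d$, $n\in\mathbb N_0^d$, and $u'$ are the coordinates of a frame with $u'_j=u_j$ whenever $n_j>0$.*

*Proof.* Write $Wf$ as in (6). Put $v'=\overline{u'}$ and $K=K_F(u',v')$. This is a real polynomial on phase space.

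*Step 1: $K=D(t_1,\dots,t_d)\,S$ with $S\ge0$.* Let $T\neq0$ be a real polynomial with invariant zero set, and let $\phi$ be an irreducible real factor of $T$ that changes sign. By (B), every rotation of $\phi$ divides $T$. The torus is connected and $T$ has finitely many irreducible factors up to scalars. So the rotations multiply $\phi$ by a continuous real character, which must be trivial. Thus $\phi$ is invariant, that is, a polynomial in $t_1,\dots,t_d$.

Next, a sign-changing irreducible $\phi$ has even multiplicity in every nonzero nonnegative polynomial. Otherwise, removing an even power of $\phi$ leaves $\phi\psi\ge0$ with $\phi\nmid\psi$. Then $\psi\nabla\phi=0$ on $\{\phi=0\}$, contrary to (B).

Let $D$ be the product of the sign-changing irreducible factors of $K$ of odd multiplicity. Under the first hypothesis they are invariant, by taking $T=K$. Under the second they divide $D_*$, and we take $T=D_*$. The quotient $S=K/D$ does not change sign, and we choose the sign of $D$ so that $S\ge0$.

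*Step 2: adapted coordinates.* On complex linear forms on phase space, consider the Hermitian form
$$(\ell,\ell')\mapsto\{\ell,\overline{\ell'}\}/\{u_1,v_1\},$$
where the braces denote the Poisson bracket. The forms $u_j,v_j$ are an orthogonal basis, with squared lengths $+1$ and $-1$ respectively. The same holds for $u'_j,v'_j$. In particular, $\Lambda=\operatorname{span}(u'_1,\dots,u'_d)$ contains no $v_j$.

Let $J_0=\{j:u_j\in\Lambda\}$. After a unitary change of $u'$, we may assume that $u'_j=u_j$ for $j\in J_0$. By orthogonality, the remaining $u'_i$ involve only the $u_j,v_j$ with $j\notin J_0$.

*Step 3: $D$ has a dominating monomial.* Give $u_j$ and $v_j$ a weight $\lambda_j>0$, using one common weight for all $j\notin J_0$. Then each $u'_j$ is homogeneous of weight $\lambda_j$. Write "in" for the part of highest weight. Derivatives lower the weight, so
$$\operatorname{in}D\cdot\operatorname{in}S=\operatorname{in}K=(\operatorname{in}F)(u')\,(\operatorname{in}F)^*(v').\tag{11}$$

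Let $\phi$ be an irreducible complex factor of $\operatorname{in}D$. By (11), after conjugation if necessary, $\phi$ is a polynomial in $u'$ alone. Since $\operatorname{in}D$ is invariant and the torus is connected, the rotations multiply $\phi$ by a character. So the differentials of $\phi$ at all points span an invariant subspace of $\Lambda$.

The $2d$ forms $u_j,v_j$ have distinct characters. Hence this subspace is spanned by some of the $u_j$ with $j\in J_0$, and $\phi$ is a polynomial in these $u_j$. Distinct monomials in $u$ also have distinct characters, so $\phi$ is a multiple of a single $u_j$.

It follows that $\operatorname{in}D=c\,t^\nu$ with $J:=\operatorname{supp}\nu\subset J_0$. Since $\operatorname{in}S\ge0$, equation (11) gives $c>0$.

For every admissible weight, exactly one monomial of $D$ thus has highest weight. The admissible weights form a connected set, so $\nu$ does not depend on the weight. Letting each of the independent weights dominate in turn, we find that every monomial $t^\gamma$ of $D$ satisfies $\gamma\le\nu$ componentwise. Consequently $K\ge0$ whenever all $|u_j|$, $j\in J$, are large.

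*Step 4: $F$ has a dominating monomial.* By Lemma 6, $F(u')\ne0$ whenever all $|u_j|$, $j\in J$, are sufficiently large. For such fixed $u_J$, the polynomial $F$ has no zero in the other variables, so it is constant in them. Hence $F$ depends only on $u_J$.

Let $n_j$ be the degree of $F$ in its $j$th variable, and consider the polynomial $\tilde F(y)=y^nF(1/y)$ on $\mathbb C^J$. No $y_j$ divides $\tilde F$, and its zeros near the origin lie in the coordinate hyperplanes. Its zero set has pure codimension one, so $\tilde F(0)\ne0$. That is, the monomial $u^n$ occurs in $F$.

*Step 5: reduction to one variable.* The polynomial $S=K/D$ has degree $n_i-\nu_i$ in each of $u_i$ and $v_i$. Fix $j\in J$. Divide $K=DS$ by $\prod_{i\in J\setminus\{j\}}t_i^{n_i}$ and let these $t_i$ tend to infinity. We obtain
$$K_{F_j}(u_j,v_j)=D^{(j)}(t_j)\,S_j(u_j,v_j),\qquad S_j\ge0 .$$
Here $F_j$ is the coefficient of $\prod_{i\ne j}u_i^{n_i}$ in $F$, which has degree $n_j$ by Step 4. Likewise $D^{(j)}$ is the coefficient of $\prod_{i\ne j}t_i^{\nu_i}$ in $D$, which has degree $\nu_j$. Lemma 5 gives $\nu_j=n_j$.

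So $S$ is constant. Comparing the coefficients of $v^n$ in $K=DS$ shows that $F$ is a multiple of $u^n$. Now (6) is the asserted formula, with $w=\bar u_0/2$. ∎

## 6. Proofs of Theorem 1 and the Corollary

**Proof of Theorem 1.** We showed in Section 2 that (iii) implies (2). Since $u'_j=u_j$ whenever $k_j+l_j>0$, formula (2) says that $W(f,g)$ is a real function without zeros times
$$u^\alpha v^\beta\prod_j\ell^{(|m_j|)}_{\min(k_j,l_j)}(t_j).\tag{12}$$
This gives (i) and (ii).

Conversely, assume (i) or (ii). In both cases $z^{[m]}W(f,g)$ is real, in the second case by continuity. So $W(f,g)$ has the form given in Theorem 3. If $I=\{1,\dots,d\}$, this is already (2).

Otherwise, fix $z_I$ with all its coordinates large in modulus.

* Under (i), the zero set of $Wh$ is invariant and misses the connected set $\Omega_R\subset\mathbb C^{I^c}$.
* Under (ii), we have $\pm Wh\prod_{j\notin I}D_j(t_j)\ge0$ for one choice of sign.

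In either case $Wh$ does not change sign on $\Omega_R$ for large $R$. By Theorem 2, $h$ is a polynomial times a Gaussian. Proposition 7 then applies to $h$, and inserting its conclusion into Theorem 3 gives (2) with a real constant. Since $W(f,g)$ determines $\bar f\otimes g$, statement (iii) follows. ∎

**Proof of the Corollary.** The "if" parts follow from (2). For the converses, recall that $\ell_r^{(s)}$ has exactly $r$ roots, all simple and positive.

In (a), condition (i) holds with $g=f$ and $m=0$. So $f=c\,\varphi_n^w[Q',P']$ for some $n$. By (12), the zero set of $Wf$ contains exactly $n_j$ cylinders $|z_j|=\mathrm{const}$. Hence $n=k$.

In (b), condition (ii) holds with $m=l-k$. So (iii) holds for some $k',l'$ with $l'-k'=m$. Put $r_j=\min(k_j,l_j)$ and $r'_j=\min(k'_j,l'_j)$. The hypothesis becomes
$$\bar c_1c_2\prod_j\ell_{r_j}^{(|m_j|)}(t_j)\,\ell_{r'_j}^{(|m_j|)}(t_j)\ge0\qquad\text{for all }t_1,\dots,t_d>0 .$$
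For each $j$, the two Laguerre polynomials must therefore have the same roots. So $r_j=r'_j$, which gives $(k',l')=(k,l)$ and $\bar c_1c_2>0$. ∎

## 7. Remarks on the hypotheses

1. The reality condition in (i) cannot be dropped. There are non-Gaussian pairs for which $W(f,g)$ has no zero at all [GJM].
2. Invariance of the zero set cannot be dropped. For $d=1$, every nonzero finite Hermite sum has a Wigner function with bounded zero set.
3. The conclusion of Theorem 2 cannot be strengthened to a tensor product. For $F=u_1u_2-1$ we have $K_F=|u_1u_2-1|^2-|u_1|^2-|u_2|^2+1$, which is positive on $\Omega_R$ for large $R$.
4. The condition involving $\Omega_R$ in (i) is unnecessary if all $m_j\ne0$, by Theorem 3. It is also unnecessary if $f$ is a polynomial times a Gaussian, by Theorem 3 and Proposition 7. I do not know whether it can always be omitted.
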